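\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Algorithmic Complexity of the Embedding and Factor Problems\\ for $\Z^d$ Hom-Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hom-shift is the set of graph homomorphisms from the grid $\Z^d$ to a finite undirected graph. Unlike general subshifts of finite type, hom-shifts have a decidable language and a computable entropy. We prove that for every $d\geq 2$ it is nevertheless undecidable whether one hom-shift embeds in another, and whether it factors onto another. We determine the exact complexity of both problems: the first is $\Sigma_1$-complete, and the second is $\Sigma_2$-complete, even for a fixed target.
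\end{abstract}

\section*{Introduction}

The Embedding Problem and the Factor Problem are two basic questions of symbolic dynamics: given two subshifts of finite type (SFTs), is the first conjugate to a subsystem of the second, and can it be mapped onto the second? For mixing SFTs over $\Z$ with different entropies, theorems of W.~Krieger~\cite{Krieger} and M.~Boyle~\cite{Boyle} answer both in terms of entropy and periodic points.

Over $\Z^d$ with $d\geq 2$, both problems inherit the undecidability of the Domino Problem~\cite{Berger}. E.~Jeandel and P.~Vanier~\cite{JV} located them in the arithmetical hierarchy: embedding is $\Sigma_1$-complete and factoring is $\Sigma_3$-complete. Versions in which one of the two subshifts is fixed are studied in~\cite{CHP}.

Many models of statistical physics, such as proper colorings or the hard-square model, belong to a much smaller class. A \emph{hom-shift} is an SFT given by one symmetric nearest-neighbor rule, the same in every direction. Equivalently, it is the set $X_G$ of homomorphisms from $\Z^d$ to a finite undirected graph $G$. The usual sources of undecidability are absent from this class. Emptiness is trivial, the language is decidable, periodic points are dense~\cite{CM}, and the entropy is computable~\cite{Friedland}. When the target has a safe symbol, there are also multidimensional versions of the theorems of Krieger and Boyle~\cite{BPS,Meyerovitch}.

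A few negative results are known. One cannot decide whether an arbitrary SFT is conjugate to a hom-shift~\cite{CM}, nor whether the free part of the full shift has a continuous equivariant map to a given hom-shift~\cite{GJKS}. More recently, N.~Chandgotia, S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha~\cite{CGHO} used group presentations to show that the block gluing class of a hom-shift is undecidable. They observe that the symmetries of hom-shifts stand in the way of the usual simulations of Turing machines, and they propose to find out which other problems are undecidable in this class. To our knowledge, the decidability of embedding and of factoring between two hom-shifts was open.

In this article we settle both questions, in every dimension $d\geq 2$:
\begin{itemize}
\item the set of pairs $(G,G')$ such that $X_G$ embeds in $X_{G'}$ is $\Sigma_1$-complete (Theorem~\ref{th:embedding});
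\item the set of pairs $(G,G')$ such that $X_G$ factors onto $X_{G'}$ is $\Sigma_2$-complete, and remains so for one explicit graph $G'$ (Theorem~\ref{th:factor}).
\end{itemize}
Both results hold for mixing hom-shifts on graphs without loops. Thus symmetry leaves the complexity of embedding unchanged, and lowers that of factoring by exactly one level.

The common tool is a simulation theorem (Section~\ref{sec:simulation}). A standard way to break symmetry is to label each symbol with a position in a torus. In a hom-shift the labels can always fold back on themselves, so the simulated SFT only appears in the configurations with no fold. The difficulty is that a morphism has no obvious reason to respect these configurations. We show that, for a well-chosen twisted torus, every morphism respects them almost surely for every invariant measure. The proof uses height functions and homotopies of walks, in the spirit of~\cite{Schmidt,GJKS,GHO}. Sections~\ref{sec:embedding} and~\ref{sec:factor} apply it to the two problems.

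\section{Definitions}

An integer $d\geq 2$ is fixed throughout. We write $|\cdot|$ for the $\ell^1$-norm and $\Delta=\{\pm e_1,\dots,\pm e_d\}$ for the set of \emph{directions}. We regard $\Z^d$ as the graph in which $p$ is adjacent to $p+\delta$ for $\delta\in\Delta$. A \emph{signed permutation} is a linear map that permutes $\Delta$.

\subsection{Subshifts and morphisms}

A \emph{subshift} is a closed, shift-invariant subset of $\A^{\Z^d}$, where $\A$ is a finite alphabet. A \emph{nearest-neighbor SFT} is given by sets $P_\delta\subset\A^2$, $\delta\in\Delta$, such that $(a,b)\in P_\delta$ if and only if $(b,a)\in P_{-\delta}$. It consists of the configurations $y$ with $(y(p),y(p+\delta))\in P_\delta$ for all $p$ and $\delta$. Every SFT can be algorithmically recoded in this form.

A \emph{morphism} $\phi$ between subshifts is a continuous map that commutes with the shift. It has a \emph{radius} $r$: the symbol $\phi(x)(p)$ is given by a local rule applied to the pattern of $x$ on $p+[-r,r]^d$. An injective morphism is an \emph{embedding}, and a surjective one is a \emph{factor map}.

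\subsection{Hom-shifts}

Apart from the grids, all graphs are finite, undirected and without isolated vertices.

\begin{definition}
The \emph{hom-shift} of a graph $G$ is the set $X_G$ of graph homomorphisms from $\Z^d$ to $G$.
\end{definition}

\begin{proposition}[From {\cite[Sections 2 and 3]{CM}}]\label{prop:CM}
Let $G$ be a graph and $n\geq 1$.
\begin{enumerate}[(i)]
\item Every homomorphism from a box of $\Z^n$ to $G$ extends to $\Z^n$.
\item If $G$ is connected, any two homomorphisms from boxes of $\Z^n$ to $G$ appear, at some positions, in a common homomorphism from $\Z^n$ to $G$.
\item $X_G$ is topologically mixing if and only if $G$ is connected and not bipartite.
\end{enumerate}
\end{proposition}

\subsection{The two decision problems}

We study the languages
\[
EP=\{\langle G,G'\rangle \mid X_G\text{ embeds in }X_{G'}\},\qquad
FP=\{\langle G,G'\rangle \mid X_G\text{ factors onto }X_{G'}\},
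\]
and, for a fixed graph $G'$, the language $FP(G')=\{\langle G\rangle\mid \langle G,G'\rangle\in FP\}$. Completeness refers to many-one reductions; see~\cite{Rogers} for the arithmetical hierarchy.

\begin{proposition}\label{prop:upper}
$EP$ is in $\Sigma_1$ and $FP$ is in $\Sigma_2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:CM}(i), we can list the patterns of a hom-shift on any box. In particular, we can decide whether a local rule defines a morphism from $X_G$ to $X_{G'}$. By compactness, this morphism is injective if and only if, for some $n$, the image pattern on $[-n,n]^d$ determines the symbol at the origin. It is surjective if and only if, for every $n$, every pattern of $X_{G'}$ on $[-n,n]^d$ has a preimage. For a given rule and a given $n$, both conditions are decidable.
\end{proof}

\section{Theorem of simulation under symmetric constraints}\label{sec:simulation}

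\subsection{A twisted torus}

For $1\leq i\leq d$, let
\[
\lambda_i=3d\,e_i+\sum_{j>i}e_j-\sum_{j<i}e_j,
\]
and let $\Lambda\subset\Z^d$ be the subgroup generated by these vectors. Each of them has odd norm $4d-1$.

\begin{lemma}\label{lem:lattice}
The group $\Lambda$ has finite index, and its only nonzero vectors of norm at most $4d-1$ are the $\pm\lambda_i$. Let $M$ be a linear map with $M\Lambda\subset\Lambda$, such that $|M\lambda|\leq|\lambda|$ and $|M\lambda|\equiv|\lambda|\pmod 2$ for all $\lambda\in\Lambda$. Then $M$ is a signed permutation.
\end{lemma}

\begin{proof}
For $a\in\Z^d$ we have $|\sum_i a_i\lambda_i|\geq 3d|a|-(d-1)|a|=(2d+1)|a|$, which proves the first assertion.

The vector $M\lambda_i$ has odd norm at most $4d-1$, so it is some $\pm\lambda_j$. For $i<j$, the $i$th coordinates of $\lambda_i$ and $\lambda_j$ have opposite signs, and their $j$th coordinates have the same sign. Hence $|\lambda_i\pm\lambda_j|<2(4d-1)$ for both signs, which rules out $M\lambda_i=\pm M\lambda_j$. So $M$ permutes the vectors $\pm\lambda_i$ and has finite order.

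By homogeneity and density, $|Mv|\leq|v|$ for all $v\in\R^d$. Since $M^{-1}$ is a power of $M$, the map $M$ is an isometry. It therefore permutes $\Delta$, the set of extreme points of the unit ball.
\end{proof}

Let $T$ be the graph on $\Z^d/\Lambda$ in which $t$ is adjacent to $t+\delta$ for $\delta\in\Delta$. The group $\Lambda$ has no nonzero vector of norm at most $4$. So $T$ has no loop, each oriented edge has a well-defined \emph{step} in $\Delta$, and the steps of a closed walk of length $4$ add up to zero. Consequently every $x\in X_T$ lifts to a graph homomorphism $\widetilde{x}\colon\Z^d\to\Z^d$, unique up to an additive constant in $\Lambda$. We call it the \emph{height function} of $x$.

\subsection{Generic construction}

A \emph{border alphabet} is a finite set $\B$ in which each symbol is assigned a direction, and every direction is assigned at least once. We fix orders on $\B$ and on $\Delta$.

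\begin{definition}
Let $Y$ be a nearest-neighbor SFT, possibly empty, given by $\A$ and $(P_\delta)$. Let $\B$ be a border alphabet. The graph $G(Y,\B)$ has vertex set $T\times(\A\sqcup\B)$. Its edges join $(t,a)$ to $(t+\delta,b)$, for $\delta\in\Delta$, whenever:
\begin{itemize}
\item $a$ is not a border symbol of direction $\delta$, and $b$ is not a border symbol of direction $-\delta$;
\item if $a$ and $b$ both belong to $\A$, then $(a,b)\in P_\delta$.
\end{itemize}
\end{definition}

In the rest of the section, $G=G(Y,\B)$. The projection $G\to T$ gives a morphism $X_G\to X_T$. The height function $\widetilde{x}$ of $x\in X_G$ is that of its projection.

Let $\gamma\colon\Z\to T$ be a walk. At time $n$ it \emph{uses} the directions from $\gamma(n)$ to $\gamma(n-1)$ and to $\gamma(n+1)$. Its \emph{canonical lift} $\widehat\gamma$ is the walk in $G$ that places at time $n$, over $\gamma(n)$, the first border symbol whose direction is not used.

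\begin{lemma}\label{lem:mixing}
The graph $G$ has no loop, and $X_G$ is mixing.
\end{lemma}

\begin{proof}
There is no loop because $T$ has none. Given two vertices over $t$, choose a direction $\delta$ assigned to neither of their symbols. A border symbol of direction $\delta$ over $t+\delta$ is a common neighbor. Since walks of $T$ lift, $G$ is connected. The canonical lift of a closed walk of length $4d-1$ shows that $G$ is not bipartite. We conclude with Proposition~\ref{prop:CM}(iii).
\end{proof}

\begin{definition}
Let $x$ belong to $X_G$ or $X_T$. A direction is \emph{missing} at the site $p$ if it is not of the form $\widetilde{x}(p+\delta)-\widetilde{x}(p)$ with $\delta\in\Delta$. The site is \emph{folded} if some direction is missing, and \emph{full} otherwise. The configuration is \emph{rigid} if all its sites are full.
\end{definition}

A border symbol can only stand at a site where its direction is missing, and this is the only constraint on it. In particular, full sites carry symbols of $\A$.

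\begin{proposition}\label{prop:rigid}
The rigid configurations of $X_G$ are the maps $p\mapsto(t+Rp,\;y(Rp))$, where $R$ is a signed permutation, $t\in T$ and $y\in Y$. The configuration determines the triple $(R,t,y)$.
\end{proposition}

\begin{proof}
Let $x$ be rigid, so that $D_p(\delta)=\widetilde{x}(p+\delta)-\widetilde{x}(p)$ defines a bijection of $\Delta$ for every $p$. Take perpendicular directions $\delta$ and $\delta'$. The distinct points $\widetilde{x}(p+\delta)$ and $\widetilde{x}(p+\delta')$ have the common neighbors $\widetilde{x}(p)$ and $\widetilde{x}(p+\delta+\delta')$, which are distinct because $p+\delta$ is full. So these four points form a unit square. Hence $D_p(\delta)\perp D_p(\delta')$ and $D_{p+\delta}(\delta')=D_p(\delta')$.

A bijection of $\Delta$ that preserves perpendicularity is a signed permutation. Since also $D_{p+\delta}(-\delta)=-D_p(\delta)$, we get $D_{p+\delta}=D_p$. Thus $\widetilde{x}(p)=\widetilde{x}(0)+Rp$ for a signed permutation $R$. The edges of $G$ then impose exactly the rules of $Y$ on the symbols. The converse and the uniqueness are immediate.
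\end{proof}

\subsection{Rigidity of morphisms}

\begin{theorem}\label{th:rigidity}
Let $\phi\colon X_G\to X_T$ be a morphism. There exist a signed permutation $M$ and a constant $C$ such that, for all $x\in X_G$ and $p,q\in\Z^d$,
\[
\Big|\,\widetilde{\phi(x)}(q)-\widetilde{\phi(x)}(p)-M\big(\widetilde{x}(q)-\widetilde{x}(p)\big)\Big|\leq C.
\]
\end{theorem}

\begin{proof}
Let $r$ be a radius of $\phi$. We write $u\approx v$ when $|u-v|$ is bounded by a constant that depends only on $\phi$.

\medskip
\noindent\textbf{Step 1: reduction to walks in $G$.}
For a walk $w\colon\Z\to G$, define $x^w\in X_G$ by $x^w(p)=w(p_1+\dots+p_d)$. The configuration $\phi(x^w)$ is invariant under every $e_i-e_j$. So is its height function, since $\Lambda$ has no nonzero vector of norm at most $2$. This height function therefore has the form $p\mapsto E_w(p_1+\dots+p_d)$. We put $E_w(m,n)=E_w(n)-E_w(m)$. The increment $E_w(n,n+1)$ is given by a fixed local rule applied to $w$ around time $n$.

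We claim that if $x\in X_G$ and $w(n)=x(p+ne_i)$, then
\begin{equation}\label{eq:line}
\widetilde{\phi(x)}(p+ne_i)-\widetilde{\phi(x)}(p+me_i)\approx E_w(m,n).
\end{equation}
We may assume $p=0$. Write $\Z^d=\Z e_i\oplus\Z^{d-1}$, and let $\Sigma q$ be the sum of the coordinates of $q\in\Z^{d-1}$. Apply Proposition~\ref{prop:CM}(ii) with a large box of $\Z^d$ as the target graph. It gives a graph homomorphism $f\colon\Z^{d-1}\to\Z^d$ and a vector $q_0\in\Z^{d-1}$, both independent of $x$, such that
\[
f(q)=q\quad\text{and}\quad f(q_0+q)=(\Sigma q)\,e_i\qquad\text{for all }q\in[-r,r]^{d-1}.
\]
Define $z\in X_G$ by $z(ne_i+q)=x(ne_i+f(q))$. Around the line $\Z e_i$ it coincides with $x$, and around the line $q_0+\Z e_i$ it coincides with the translate of $x^w$ by $q_0$. So the two sides of~\eqref{eq:line} are the increments of $\widetilde{\phi(z)}$ along these two parallel lines. They differ by at most $2|q_0|$, which proves the claim.

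\medskip
\noindent\textbf{Step 2: reduction to walks in $T$.}
Suppose that two walks $w,w'$ in $G$ agree at all even times, or at all odd times. Then $w'(n)$ is adjacent to $w(n+1)$ for every $n$. We obtain a configuration of $X_G$ by placing $w'(p_1)$ at $p$ when $p_2+\dots+p_d$ is even, and $w(p_1+1)$ otherwise. Applying~\eqref{eq:line} to two neighboring lines gives
\begin{equation}\label{eq:move}
E_w(m,n)\approx E_{w'}(m,n).
\end{equation}
For a walk $\gamma$ in $T$, put $E_\gamma=E_{\widehat\gamma}$. Its increments are given by a fixed local rule applied to $\gamma$. Any lift $w$ of $\gamma$ can be turned into $\widehat\gamma$ by changing first the even times and then the odd times, and the intermediate sequence is a walk. By~\eqref{eq:move},
\begin{equation}\label{eq:lift}
E_w(m,n)\approx E_\gamma(m,n)\qquad\text{for every lift $w$ of $\gamma$.}
\end{equation}

\medskip
\noindent\textbf{Step 3: closed walks.}
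Let $\gamma$ be a closed walk of length $m$ in $T$, based at $0$ and extended periodically. Put $W(\gamma)=E_\gamma(0,m)$. By periodicity, $W(\gamma)\in\Lambda$ and $E_\gamma(0,km)=kW(\gamma)$. As a sum of $m$ directions, $W(\gamma)$ has norm at most $m$ and of the same parity as $m$. In particular $W(\gamma)=0$ if $m=2$. All other closed walks have length $m\geq 4$.

Suppose that $\gamma$ and $\gamma'$ have length $m\geq4$ and differ at a single time $n$ modulo $m$. At each of the times $n\pm1$ they use at most three directions together, and $2d\geq4$. So they have lifts, made of border symbols, that agree outside $n+m\Z$. These lifts are related by at most two applications of~\eqref{eq:move}. With~\eqref{eq:lift} we get $kW(\gamma)\approx kW(\gamma')$ for all $k$, hence $W(\gamma)=W(\gamma')$.

A change at a single time can exchange two consecutive steps, or replace two consecutive steps $\delta,-\delta$ by $\delta',-\delta'$. Therefore $W(\gamma)$ depends only on the length of $\gamma$ and on the sum $\lambda\in\Lambda$ of its steps. For any two closed walks $\gamma,\gamma'$ based at $0$, this fact and locality give
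\[
kW(\gamma\gamma')=W\big((\gamma\gamma')^k\big)=W\big(\gamma^k\gamma'^k\big)\approx kW(\gamma)+kW(\gamma').
\]
So $W$ is additive under concatenation. Since it vanishes on closed walks of length $2$, it does not depend on the length. Thus $W(\gamma)=M\lambda$ for a linear map $M$ with $M\Lambda\subset\Lambda$. Taking $\gamma$ of length $|\lambda|$, we see that $M$ satisfies the hypotheses of Lemma~\ref{lem:lattice}. Hence it is a signed permutation.

\medskip
\noindent\textbf{Step 4: conclusion.}
A finite segment of a walk $\gamma$ in $T$ can be completed into a closed walk based at $0$ by adding boundedly many steps at both ends. By locality, $E_\gamma(m,n)\approx Mv$, where $v$ is the sum of the steps of $\gamma$ between the times $m$ and $n$. With~\eqref{eq:line} and~\eqref{eq:lift}, this proves the theorem when $q-p$ is parallel to an axis. In general, $p$ and $q$ are joined by $d$ such segments.
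\end{proof}

The \emph{slope} of an invariant probability measure $\mu$ on $X_G$ or $X_T$ is the linear map $S_\mu$ defined by $S_\mu e_i=\int(\widetilde{x}(e_i)-\widetilde{x}(0))\,d\mu(x)$.

\begin{corollary}\label{cor:slope}
Let $\phi$ and $M$ be as in Theorem~\ref{th:rigidity}.
\begin{enumerate}[(i)]
\item Every invariant measure $\mu$ on $X_G$ satisfies $S_{\phi_*\mu}=MS_\mu$.
\item If the slope of an invariant measure on $X_G$ or $X_T$ is a signed permutation $R$, then almost every $x$ is rigid, with $\widetilde{x}(p)=\widetilde{x}(0)+Rp$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), integrate the estimate of the theorem with $p=0$ and $q=ne_i$, divide by $n$, and let $n$ tend to infinity. For (ii), the increment $\widetilde{x}(p+e_i)-\widetilde{x}(p)$ lies in the unit ball and its mean $Re_i$ is an extreme point. So it equals $Re_i$ almost surely.
\end{proof}

\section{The Embedding Problem under symmetric constraints}\label{sec:embedding}

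We use the following strengthening of Berger's theorem.

\begin{theorem}[From \cite{GK}; see also {\cite[Appendix A]{BGG}}]\label{th:GK}
There is an algorithm that turns a Turing machine, run on the empty input, into a set of Wang tiles with the following properties. If the machine halts with output $0$, the tiles do not tile the plane. If it halts with output $1$, they admit a doubly periodic tiling.
\end{theorem}

\begin{theorem}\label{th:embedding}
$EP$ is $\Sigma_1$-complete, even when restricted to mixing hom-shifts on graphs without loops.
\end{theorem}

\begin{proof}
Given a machine, let $Y\subset\A^{\Z^d}$ be the nearest-neighbor SFT that follows the tiles of Theorem~\ref{th:GK} in the first two directions and is constant in the others. Let $Y_2$ consist of two disjoint copies of $Y$: its alphabet is $\A\times\{0,1\}$, and neighbors must carry the same bit. Put
\[
G=G(Y_2,\Delta)\qquad\text{and}\qquad G'=G\big(Y,\ \Delta\times V^{2d+1}\big),
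\]
where $V$ is the vertex set of $G$. A border symbol of $G'$ is a direction together with a label in $V^{2d+1}$. Lemma~\ref{lem:mixing} applies to both graphs.

\medskip
\noindent\textbf{If the machine outputs $0$, then $X_G$ embeds in $X_{G'}$.}
Define $\phi\colon X_G\to X_{G'}$ by keeping the $T$-component and acting on the symbols as follows:
\begin{itemize}
\item at a full site, erase the bit;
\item at a folded site, write the first missing direction, labeled with the values of $x$ at this site and at its $2d$ neighbors.
\end{itemize}
This is a morphism of radius $1$. Its image determines $x$, except perhaps for the bits of the full sites. Here $Y$ is empty, so by Proposition~\ref{prop:rigid} every $x\in X_G$ has a folded site. From a full site $p$, follow a shortest path to a folded site. All sites before the last are full, so they carry the same bit as $p$. This bit is recorded in the label of the last site. Hence $\phi$ is injective.

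\medskip
\noindent\textbf{If the machine outputs $1$, then $X_G$ does not embed in $X_{G'}$.}
Choose $N$ such that $N\Z^d\subset\Lambda$ and $Y$ has an $N\Z^d$-periodic point. By Proposition~\ref{prop:rigid}, $X_{G'}$ has a finite number $n>0$ of rigid $N\Z^d$-periodic configurations, and $X_G$ has $2n$.

Let $\phi\colon X_G\to X_{G'}$ be any morphism, and let $x\in X_G$ be one of these $2n$ configurations. The uniform measure on the orbit of $x$ has a signed permutation as its slope. Corollary~\ref{cor:slope}, applied to the composition of $\phi$ with the projection to $X_T$, shows that $\phi(x)$ is rigid. It is also $N\Z^d$-periodic. So $\phi$ sends $2n$ configurations into a set of size $n$, and is not injective.

\medskip
The set of machines for which $\langle G,G'\rangle\in EP$ is recursively enumerable by Proposition~\ref{prop:upper}. It contains the machines that output $0$ and none of those that output $1$. These two sets of machines are effectively inseparable, so any recursively enumerable set that separates them is creative, hence $\Sigma_1$-complete~\cite{Rogers}. Therefore $EP$ is $\Sigma_1$-complete.
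\end{proof}

\begin{remark}
The target cannot be fixed in this theorem. The configurations of $X_G$ that are invariant under all vectors of even norm correspond to the oriented edges of $G$. So only finitely many hom-shifts, up to renaming the symbols, embed in a given one.
\end{remark}

\section{Characterization of the complexity of the Factor Problem}\label{sec:factor}

Let $T_2$ be the graph on $T\times\{0,1\}$ in which $(t,a)$ is adjacent to $(t',b)$ whenever $t$ is adjacent to $t'$. It is connected, not bipartite and without loops, and
\[
X_{T_2}=X_T\times\{0,1\}^{\Z^d}.
\]
The following result is proved in Section~\ref{subsec:main}.

\begin{theorem}\label{th:factor}
$FP$ and $FP(T_2)$ are $\Sigma_2$-complete, even when restricted to mixing hom-shifts on graphs without loops.
\end{theorem}

A factor map onto $X_{T_2}$ has to produce one free bit per site. We give the source free ternary digits, called \emph{trits}, with density
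\[
\alpha=\log_3 2
\]
in its rigid configurations. They provide exactly the required entropy, but an arithmetic obstruction prevents their conversion into bits. Any surplus removes the obstruction, and the existence of a surplus is a $\Sigma_2$-complete property.

\subsection{Construction of the graphs}

We need two known realization theorems. Recall that a subshift is \emph{effective} if it is defined by a recursively enumerable set of forbidden patterns.

\begin{theorem}[From \cite{DR}]\label{th:DR}
For every minimal effective one-dimensional subshift, there is a minimal two-dimensional SFT with a letter-to-letter projection onto the configurations whose columns are constant and whose rows belong to that subshift.
\end{theorem}

The number $\alpha$ is irrational and computable, so the Sturmian subshift of slope $\alpha$ is minimal and effective. Let $S$ be the SFT that Theorem~\ref{th:DR} provides for it. Each symbol of $S$ has a \emph{digit} in $\{0,1\}$, and $n$ horizontally consecutive digits have a sum between $\alpha n-1$ and $\alpha n+1$. Like every minimal SFT, $S$ has zero entropy~\cite{QT}.

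\begin{theorem}[From {\cite[Sections 5--8]{HM}}]\label{th:HM}
Given a machine that computes a non-increasing sequence of rationals with limit $\rho\in[0,1]$, one can construct a nonempty two-dimensional SFT of zero entropy, some of whose symbols are \emph{marked}, such that:
\begin{itemize}
\item in every configuration, the marked symbols have frequency at most $\rho$;
\item if $\rho>0$, some configuration has a bi-infinite arithmetic progression of marked columns.
\end{itemize}
\end{theorem}

For a Turing machine $e$, let $\rho_e$ be the sum of the numbers $2^{-n-2}$ over the inputs $n\geq0$ on which $e$ does not halt. It can be approximated from above, uniformly in $e$. The set $\{e\mid\rho_e>0\}$ is the complement of the totality problem, so it is $\Sigma_2$-complete~\cite{Rogers}.

Let $F_e$ be the product of $S$ with the SFT of Theorem~\ref{th:HM} for $\rho_e$. We extend it to $\Z^d$ by making it constant in the other directions, and recode it as a nearest-neighbor SFT. Let $Y_e$ be obtained from $F_e$ by attaching to each symbol an unconstrained word over $\{0,1,2\}$: one trit if the digit is $1$, and one more if the symbol is marked. Finally, put
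\[
G_e=G\big(Y_e,\ \Delta\times\{0,1,2\}^{2d+2}\big),
\]
so that each border symbol carries $2d+2$ trits. The graph $G_e$ is computable from $e$.

The \emph{frame} of $x\in X_{G_e}$ is what remains when the values of the trits are erased. It determines the number of trits at each site, and every choice of their values gives a configuration of $X_{G_e}$.

\subsection{Technical lemmas on coding}

An \emph{$\ell$-cube} is a translate of $[0,\ell)^d\cap\Z^d$. A frame is \emph{$\ell$-rich} if every $\ell$-cube contains at least $\alpha\ell^d+2$ trits.

\begin{lemma}\label{lem:rich}
If $\rho_e>0$, there is an $\ell$ such that every $x\in X_T$ is the projection of an $\ell$-rich frame.
\end{lemma}

\begin{proof}
Fix $y\in F_e$ and $L$ such that every site is within distance $L$ of a marked site of $y$. Given $x\in X_T$, place $y(\widetilde{x}(p))$ at each full site $p$, and the first missing direction at each folded site. This is a frame over $x$. Let $Q$ be an $\ell$-cube. Let $b$ be the number of its folded sites and $m$ the number of its marked full sites.

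A full site $p$ has exactly one neighbor of height $\widetilde{x}(p)+e_1$, which we call its successor, and exactly one of height $\widetilde{x}(p)-e_1$. So the full sites of $Q$ split into disjoint maximal chains of successors. A chain of $n$ sites reads $n$ horizontally consecutive digits of $y$, which provide at least $\alpha n-1$ trits. The successor of its last site is either a folded site of $Q$ or a site outside $Q$. Hence there are at most $2db+2d\ell^{d-1}$ chains. Since $\alpha<1$, the number of trits in $Q$ is at least
\[
\alpha(\ell^d-b)-2db-2d\ell^{d-1}+m+(2d+2)b\ \geq\ \alpha\ell^d+(b+m)-2d\ell^{d-1}.
\]

For any site $p$, take a path of length at most $L$ from $\widetilde{x}(p)$ to a marked site of $y$. It can be lifted through $\widetilde{x}$, starting at $p$, as long as the sites reached are full. So $p$ is within distance $L$ of a folded site or of a marked full site. Therefore $b+m\geq\lfloor\ell/(2L+1)\rfloor^d$. This exceeds $2d\ell^{d-1}+2$ for a large $\ell$ that does not depend on $x$.
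\end{proof}

The next proof is a marker argument, of the kind used for lower entropy factors in~\cite{Boyle,BPS}.

\begin{lemma}\label{lem:code}
For every $\ell$ there is a morphism $\beta\colon X_{G_e}\to\{0,1\}^{\Z^d}$ with the following property: for every $\ell$-rich frame, $\beta$ maps the configurations that have this frame onto $\{0,1\}^{\Z^d}$.
\end{lemma}

\begin{proof}
For an integer $k\geq 2$, consider the boxes
\[
Q=[-k\ell,(k+1)\ell)^d\qquad\text{and}\qquad Q^+=[-(k+2)\ell,(k+2)\ell]^d
\]
of $\Z^d$. Divide $Q$ into $(2k+1)^d$ $\ell$-cubes. The $3^d$ of them inside $[-\ell,2\ell)^d$ are \emph{central}, and the others are \emph{outer}. We fix $k$ large enough that
\begin{equation}\label{eq:room}
\big((2k+1)^d-3^d\big)(\alpha\ell^d+1)\geq\alpha\cdot\#Q^+.
\end{equation}

Order the trits lexicographically by site, then by rank within the site. A site $q$ is a \emph{marker} if its first trit is $2$ and no site of $q+[-\ell,\ell]^d$ has first trit $1$. In the box $q+Q$, the first trit of each outer cube is its \emph{guard}, and the other trits of the outer cubes are the \emph{data}. Read the data as an integer in base $3$ and reduce it modulo $2^{\#Q^+}$. Its binary digits form a pattern on $q+Q^+$, which we call the \emph{message} of $q$.

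To define $\beta(x)(p)$, take the lexicographically first marker $q$ such that $p\in q+Q^+$, and output the bit of its message at $p$. If there is no such marker, output $0$. This is a local rule.

Now fix an $\ell$-rich frame and $u\in\{0,1\}^{\Z^d}$. For each $z\in\Z^d$, choose a site $q_z\in(2k+2)\ell z+[0,\ell)^d$ that carries a trit. The boxes $q_z+Q$ are disjoint, and the boxes $q_z+Q^+$ cover $\Z^d$. By~\eqref{eq:room} and $3^\alpha=2$, the data of $q_z+Q$ can take at least $2^{\#Q^+}$ values. Choose them so that the message of $q_z$ is the restriction of $u$. Set the guards to $1$, the first trit of each $q_z$ to $2$, and all remaining trits to $0$.

Each $q_z$ is a marker, since its central cubes contain no trit equal to $1$. Any other site with first trit $2$ lies in an outer cube, whose guard prevents it from being a marker. So the markers are exactly the $q_z$, and the image of this configuration is $u$.
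\end{proof}

For the converse we look at the measures of clopen sets. An obstruction of this nature is used in~\cite{BS} to exclude full shift factors of equal entropy.

\begin{lemma}\label{lem:nofactor}
If $\rho_e=0$, then $X_{G_e}$ does not factor onto $X_{T_2}$.
\end{lemma}

\begin{proof}
Suppose that $(\phi,\beta)\colon X_{G_e}\to X_T\times\{0,1\}^{\Z^d}$ is a factor map. Consider the product of the uniform measure on the orbit of the configuration $p\mapsto p+\Lambda$ with the uniform Bernoulli measure. Since the map is onto and $\Z^d$ is amenable, this measure is the image of an invariant measure $\mu$ on $X_{G_e}$.

The slope of $\phi_*\mu$ is the identity. By Corollary~\ref{cor:slope}, $\mu$-almost every configuration is rigid. By Proposition~\ref{prop:rigid}, its frame consists of a periodic $T$-component and a configuration of $F_e$ composed with a signed permutation. So the frame process has zero entropy. The marked symbols have probability $0$, so the expected number of trits per site is $\alpha$.

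Let $\F$ be the $\sigma$-algebra generated by the frame. Conditioning on a factor of zero entropy does not change the entropy of a process. Moreover, the conditional entropy of a process is at most its conditional entropy per site on any cube. For the process $\beta(x)$ and a single site, this gives
\[
\log 2\leq H_\mu\big(\beta(x)(0)\mid\F\big).
\]
Hence $\mu(\beta(x)(0)=0\mid\F)=1/2$ almost surely. For the process $x$ and any cube $Q$, it gives
\[
\log 2\ \leq\ h(\mu)\ \leq\ \frac{H_\mu(x|_Q\mid\F)}{\#Q}\ \leq\ \alpha\log 3\ =\ \log 2.
\]
Equality holds throughout. So, given the frame, the trits in $Q$ are almost surely independent and uniform.

Take $Q=[-r,r]^d$, where $r$ is a radius of $\beta$. Given the frame, $\beta(x)(0)$ is a function of the finitely many trits in $Q$. The conditional probability that it equals $0$ is therefore a fraction whose denominator is a power of $3$. It cannot be $1/2$, a contradiction.
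\end{proof}

\subsection{Main result}\label{subsec:main}

\begin{proof}[Proof of Theorem~\ref{th:factor}]
Both languages are in $\Sigma_2$ by Proposition~\ref{prop:upper}.

Suppose that $\rho_e>0$. Take $\ell$ from Lemma~\ref{lem:rich} and $\beta$ from Lemma~\ref{lem:code}. Given $(x,u)\in X_T\times\{0,1\}^{\Z^d}$, choose an $\ell$-rich frame over $x$, and fill in its trits so that $\beta$ returns $u$. Thus the projection to $X_T$, paired with $\beta$, is a factor map from $X_{G_e}$ onto $X_{T_2}$.

If $\rho_e=0$, there is no factor map by Lemma~\ref{lem:nofactor}. So $e\mapsto G_e$ reduces the $\Sigma_2$-complete set $\{e\mid\rho_e>0\}$ to $FP(T_2)$, and hence to $FP$. By Lemma~\ref{lem:mixing}, the graphs $G_e$ have no loop and their hom-shifts are mixing.
\end{proof}

\subsection{Some consequences}

Factor maps between hom-shifts may need a radius that is out of all proportion to the size of the graphs.

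\begin{corollary}
There is no computable function $f$ such that every hom-shift on $n$ vertices that factors onto $X_{T_2}$ does so with radius at most $f(n)$.
\end{corollary}

\begin{proof}
Otherwise only finitely many local rules would have to be considered for each graph. The surjectivity of a given rule is a $\Pi_1$ condition, so $FP(T_2)$ would be in $\Pi_1$. This contradicts Theorem~\ref{th:factor}.
\end{proof}

The computability of the entropy of hom-shifts is also lost once a slope is prescribed.

\begin{corollary}
For every non-negative right-recursively enumerable number $h$, there is a graph $G=G(Y,\B)$ such that $h$ is the largest entropy of an invariant measure on $X_G$ whose slope is the identity.
\end{corollary}

\begin{proof}
By the main theorem of~\cite{HM}, there is a $\Z^d$-SFT $Y$ of entropy $h$. By Corollary~\ref{cor:slope}(ii) and Proposition~\ref{prop:rigid}, the measures in question are the invariant measures of $(\Z^d/\Lambda)\times Y$. We conclude with the variational principle.
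\end{proof}

\begin{remark}
These results do not settle whether conjugacy of hom-shifts is decidable. Both reductions rely on spare room at the folded sites, in the target for embeddings and in the source for factor maps. A conjugacy leaves no such room, since it preserves the number of periodic points exactly.
\end{remark}

\end{document}
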